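\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathsf{id}}
\def\v{\varphi}
\def\Re{\mathsf{Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Lacunary resonances and Loewner chains of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(z,t)=\Lambda(t)z+O(|z|^2)$ be a Herglotz vector field on the unit ball of $\C^N$ whose linear part contracts at rates between $1$ and $K$. With no further assumption on $\Lambda(t)$, we show that its nonlinear terms can be concentrated at $O(\log t)$ instants of $[0,t]$. Hence the Loewner PDE has a univalent solution growing at most like $\exp(Ct^p)$. For every $K>2$ exponential growth can be impossible, and we determine the rate at which the best exponent $p$ tends to $1$ as $K\to2$. A chain of order less than $N/(N-1)$ with Runge range fills $\C^N$, and this bound is sharp.
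\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N\ge2$ and let $\B$ be the unit ball of $\C^N$. A Herglotz vector field $H(z,t)$ on $\B$ generates an evolution family $(\v_{s,t})$. The solutions of the Loewner PDE
\begin{equation}\label{pde}
\frac{\partial f_t(z)}{\partial t}=-d_zf_t\,H(z,t),\qquad t\ge0,\ z\in\B,
\end{equation}
are the families satisfying $f_s=f_t\circ\v_{s,t}$. A solution made of univalent mappings $f_t\colon\B\to\C^N$ is a {\sl Loewner chain}, and $\bigcup_tf_t(\B)$ is its {\sl range}.

Suppose that $H(z,t)=\Lambda z+O(|z|^2)$ with $\Lambda$ constant and contracting. Chains were constructed under a bunching condition in \cite{GHKK1,DGHK}, and in the presence of resonances by Arosio \cite{Ar1} and Voda \cite{Voda}. These chains grow exponentially in $t$ and have range $\C^N$. The reason is that the resonant terms generate a group of triangular automorphisms of bounded degree.

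When the linear part depends on time there is no such group. We call $H(z,t)=\Lambda(t)z+O(|z|^2)$ {\sl $K$-pinched} if for a.e.\ $t$
\begin{equation}\label{pinch}
-K|v|^2\le\Re\langle\Lambda(t)v,v\rangle\le-|v|^2,\qquad v\in\C^N.
\end{equation}
For $K<2$ the limit $f_s=\lim_{t\to\infty}(d_0\v_{0,t})^{-1}\v_{s,t}$ exists and is a chain of exponential growth; see \cite{GHKK2,Wold,Ar2}. For arbitrary $K$ a chain exists by \cite{Ar2}, which builds on \cite{FS}. Arosio, Bracci and Wold \cite{ABW} then obtained a chain for every Herglotz vector field on $\B$; see \cite{GP} for a recent extension. The biholomorphism type of the range is the subject of Bedford's conjecture. For this we refer to \cite{survey,AM,PS}, and to Bera and Verma \cite{BV}, whose theorem identifies uniformly attracting basins with $\C^N$. We do not use that theorem.

The general existence proofs replace each time step by an automorphism, so they do not control the size of the solution. Even with polynomial automorphisms, the resulting bound is doubly exponential in $t$. For a solution $(f_t)$ of \eqref{pde}, set
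$$M_f(t,r)=\max_{|z|\le r}|f_t(z)|,$$
and call
$$\limsup_{t\to\infty}\frac{\log^+\log^+M_f(t,r)}{\log t}$$
the {\sl order} of $(f_t)$. It does not depend on $r\in(0,1)$. A chain associated to a pinched field has order at least $1$, because $d_0f_t$ grows exponentially. The chains of \cite{Ar1,Voda} have order $1$.

\begin{problem}\label{problem}
Does every pinched Herglotz vector field admit a Loewner chain of finite order? Can the order be $1$?
\end{problem}

Our main result answers the first question. Throughout the paper, for $K>2$, we write
\begin{equation}\label{constants}
q=\lceil3K\rceil+4,\qquad D=q^{N(q+1)^N},\qquad\lambda=1+\frac1{4(K-2)}.
\end{equation}

\begin{theorem}\label{main}
Let $K>2$ and let $H$ be a $K$-pinched Herglotz vector field. Then \eqref{pde} is solved by a Loewner chain $(f_t)$ with Runge range such that
$$\log M_f(t,r)\le C_r(1+t)^p,\qquad p=1+\frac{\log D}{\log\lambda}.$$
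The range is the basin of attraction of a uniformly attracting sequence $(\psi_n)$ of polynomial automorphisms of degree at most $D$. Among $\psi_0,\dots,\psi_{n-1}$, at most $2+\log n/\log\lambda$ are nonlinear.
\end{theorem}

The sequence $(\psi_n)$ is a normal form of Poincar\'e--Dulac type which requires no spectral hypothesis. The non-stationary normal forms of Guysinsky and Katok \cite{GK} and of Jonsson and Varolin \cite{JV} require a narrow band spectrum or Lyapunov regularity, and they keep the degrees of the compositions bounded. Here the degrees of the compositions grow polynomially.

This growth cannot be avoided, and the answer to the second question is negative. We call a solution {\sl nondegenerate} if its Jacobian determinant does not vanish identically. Let $p_N(K)$ be the infimum of the numbers $p$ such that every $K$-pinched field admits a Loewner chain of order at most $p$.

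\begin{theorem}\label{sharp}
For each $p\in(1,N)$ there is a pinched Herglotz vector field which has a Loewner chain of order $p$, and all of whose nondegenerate solutions have order at least $p$. Moreover:
\begin{enumerate}
\item $p_N(K)=1$ for $K\le2$, and $1<p_N(K)<\infty$ for $K>2$;
\item $\lim_{K\to\infty}p_N(K)\ge N$;
\item there is $C=C(N)$ such that, for $K>2$ close to $2$,
$$\frac{C^{-1}}{|\log(K-2)|}\le p_N(K)-1\le\frac{C}{|\log(K-2)|}.$$
\end{enumerate}
\end{theorem}

The order also carries information about the range.

\begin{theorem}\label{range}
Let $(f_t)$ be a Loewner chain associated to a pinched Herglotz vector field, and assume that
$$\liminf_{t\to\infty}t^{-N/(N-1)}\log M_f(t,1/2)=0.$$
Then the complement of the range is pluripolar. If the range is Runge, it equals $\C^N$. The exponent $N/(N-1)$ cannot be increased.
\end{theorem}

Theorems \ref{main} and \ref{range} together give a chain with range $\C^N$ when $K<2+\varepsilon(N)$. This recovers the threshold phenomenon found by Abbondandolo and Majer \cite{AM}, now with a growth estimate.

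The paper stops short of the complete analogue of \cite{Ar1}. We do not determine whether, for large $K$, a chain can have both finite order and range $\C^N$. Nor do we know whether $p_N(K)$ stays bounded as $K\to\infty$.

The idea of the proof of Theorem \ref{main} is as follows. By time $T$ every orbit lies in a ball of radius comparable to $e^{-T}$. On that ball the evolution over a further interval of length proportional to $T$ is still almost linear. The whole interval can therefore be replaced by a single polynomial automorphism with the same jet, whose order of contact does not depend on $T$.

Several ingredients come from earlier work. Conjugation to automorphisms having the same jets is the method of \cite{RR,FS,Ar1}. Time intervals of geometrically growing length appear as the trains of \cite{AM,PS}. Time-dependent dilations are used for basins in \cite{BT}. The proof of Theorem \ref{range} adapts the Casorati--Weierstrass argument of value distribution theory; compare \cite{SW}.

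We first work in discrete time and then pass to continuous time. In the last section we construct
\begin{enumerate}
\item fields whose least possible order is any prescribed number in $(1,N)$,
\item evolution families for which the logarithmic number of nonlinear steps cannot be reduced,
\item chains of order arbitrarily close to $N/(N-1)$ whose range is not dense.
\end{enumerate}

\section{Preliminaries}

We use the Schwarz Lemma in the following form: if $f\colon\B\to\C^N$ is holomorphic, $|f|\le M$ and $f=O(|z|^k)$, then $|f(z)|\le M|z|^k$.

\begin{lemma}\label{pick}
Let $\v\colon\B\to\B$ be holomorphic, with $\v(0)=0$ and $\|d_0\v\|\le a<1$. Then
$$|\v(z)|\le|z|\,\frac{a+|z|}{1+a|z|}.$$
\end{lemma}
\begin{proof}
For unit vectors $u,v$, the function $\zeta\mapsto\langle\v(\zeta u),v\rangle/\zeta$ is bounded by $1$ on the unit disc and has modulus at most $a$ at the origin. Apply the Schwarz--Pick Lemma to it.
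\end{proof}

\begin{lemma}\label{near}
Given $r,C>0$ there is $s\in(0,r/2)$ with the following property. If $k\colon r\B\to\C^N$ is holomorphic and $|k(z)-z|\le C|z|^2$, then $k$ is univalent on $2s\B$ and $|k(z)|\le2|z|$ there. Moreover $k(2s\B)\supset s\B$, and $|k^{-1}(w)-w|\le4C|w|^2$ on $s\B$.
\end{lemma}
\begin{proof}
By the Cauchy estimates, $\|d_zk-I\|\le1/2$ on $2s\B$ for some $s=s(r,C)$. This gives univalence and the bound on $|k|$. For $|w|<s$, the mapping $z\mapsto w+z-k(z)$ is a contraction of the closed ball of radius $2|w|$ into itself. Its fixed point is $k^{-1}(w)$, and the last estimate follows.
\end{proof}

A {\sl shear field} of degree $i$ is a vector field $\ell(z)^iv$, where $\ell$ is a linear form and $\ell(v)=0$. Anders\'en \cite{And} proved that these fields span the space of divergence-free homogeneous polynomial vector fields of degree $i$. The next lemma is a uniform version of jet interpolation by automorphisms \cite{For}.

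\begin{lemma}\label{jets}
Let $q\ge2$ and $D=q^{N(q+1)^N}$. There is $\delta\in(0,1/10)$ with the following property. Let $\sigma\colon\B\to\C^N$ be holomorphic, with $\det d\sigma\equiv1$ and $|\sigma(z)-z|\le\delta|z|^2$. Then there is a polynomial automorphism $S$ such that $S$ and $S^{-1}$ have degree at most $D$ and coefficients bounded by $1$, and such that on $\B$
$$|S(z)-z|\le|z|/10,\qquad\|d_zS^{-1}\|\le2,\qquad|S(z)-\sigma(z)|\le|z|^{q+1}.$$
\end{lemma}
\begin{proof}
For $2\le i\le q$, fix a basis of the divergence-free homogeneous fields of degree $i$ consisting of shear fields. Put $S_1=\id$, and suppose that $S_{i-1}$ is an automorphism with Jacobian $1$ and
$$S_{i-1}^{-1}\circ\sigma=\id+P+O(|z|^{i+1}),$$
where $P$ is homogeneous of degree $i$. The left-hand side has Jacobian $1$, so $P$ is divergence-free. Write $P=\sum_\nu c_\nu\ell_\nu^iv_\nu$ in the chosen basis, and let $\Pi$ be the composition of the automorphisms $z\mapsto z+c_\nu\ell_\nu(z)^iv_\nu$. Then $\Pi=\id+P+O(|z|^{i+1})$. Hence $S_i=S_{i-1}\circ\Pi$ satisfies $S_i^{-1}\circ\sigma=\id+O(|z|^{i+1})$.

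Set $S=S_q$. It is a composition of at most $\sum_{i=2}^qN(i+1)^{N-1}\le N(q+1)^N$ shears of degree at most $q$, which gives the degree bound. The mappings $S^{\pm1}-\id$ vanish to second order. Their coefficients are fixed polynomials, without constant term, in the Taylor coefficients of $\sigma-\id$ of degree at most $q$. These coefficients therefore tend to zero with $\delta$. For small $\delta$ all the estimates follow, the last one by the Schwarz Lemma.
\end{proof}

\section{Discrete evolution families and discrete Loewner chains}

\begin{definition}
A {\sl discrete evolution family} is a family $(\v_{n,m})_{0\le n\le m}$ of univalent self-mappings of $\B$ with $\v_{n,n}=\id$ and $\v_{l,m}\circ\v_{n,l}=\v_{n,m}$. It is {\sl $K$-pinched} if all its elements fix the origin and the matrices $A_n=d_0\v_{n,n+1}$ satisfy
$$e^{-K}|v|\le|A_nv|\le e^{-1}|v|,\qquad v\in\C^N.$$
An associated {\sl discrete Loewner chain} is a sequence of univalent mappings $f_n\colon\B\to\C^N$ with $f_n=f_m\circ\v_{n,m}$.
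\end{definition}

Every sequence of univalent mappings with $a|z|\le|F_n(z)|\le b|z|$ on $\B$, where $0<a\le b<1$, becomes pinched after grouping a fixed number of time steps. Our discrete results thus apply to all uniformly attracting sequences.

\begin{lemma}\label{decay}
For each $r<1$ there is $C_r$ such that every pinched discrete evolution family satisfies
$$|\v_{n,m}(z)|\le C_re^{n-m}|z|,\qquad|z|\le r.$$
\end{lemma}
\begin{proof}
Put $a=e^{-1}$ and $t_m=|\v_{n,m}(z)|$. By Lemma \ref{pick}, $t_{m+1}\le bt_m$ with $b=(a+r)/(1+ar)<1$, so that $\sum_mt_m\le1/(1-b)$. The same lemma gives $t_{m+1}\le at_m(1+et_m)$. We can therefore take $C_r=\exp(e/(1-b))$.
\end{proof}

Let $(f_n)$ be any sequence of holomorphic mappings with $f_n=f_m\circ\v_{n,m}$. By the Schwarz Lemma, $M_f(n,r)$ is nondecreasing in $n$. By Lemma \ref{decay}, for $r,r'\in(0,1)$ there is an integer $l$ with $M_f(n,r)\le M_f(n+l,r')$ for all $n$. Hence the order does not depend on $r$.

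\section{Lacunary evolution families}

\begin{definition}
A {\sl polynomial model of degree $D$} is a sequence $(\psi_n)$ of polynomial automorphisms of $\C^N$ such that
\begin{enumerate}
\item $|\psi_n(z)|\le e^{-1/3}|z|$ on $\B$,
\item the inverses $\psi_n^{-1}$ have degree at most $D$ and uniformly bounded coefficients.
\end{enumerate}
We write $\psi_{n,m}=\psi_{m-1}\circ\dots\circ\psi_n$, and we denote by $\nu(n)$ the number of indices $m<n$ for which $\psi_m$ is nonlinear. The model is {\sl lacunary} if $\nu(n)=O(\log n)$.
\end{definition}

For every $\varepsilon\in(0,1]$, the basin $\{z:\psi_{0,n}(z)\to0\}$ is the increasing union of the domains $\psi_{0,n}^{-1}(\varepsilon\B)$. In particular it is Runge.

\begin{definition}\label{equiv}
A pinched discrete evolution family $(\v_{n,m})$ is {\sl equivalent} to the model $(\psi_n)$ if there exist
\begin{enumerate}
\item integers $0=T_0<T_1<\cdots$ with $\sup_jT_{j+1}/(T_j+1)<\infty$,
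\item a constant $c\in(0,1/5]$ and univalent mappings $u_j\colon\B_j\to\B$, where $\B_j=ce^{-T_j/2}\B$, whose images contain a fixed ball centered at the origin,
\end{enumerate}
such that on $\B_j$
\begin{equation}\label{conj}
u_{j+1}\circ\v_{T_j,T_{j+1}}=\psi_{T_j,T_{j+1}}\circ u_j.
\end{equation}
\end{definition}

Since $e^{-1}+c\le e^{-1/2}$, Lemma \ref{pick} shows that $\v_{T_j,T_{j+1}}$ maps $\B_j$ into $\B_{j+1}$. Thus \eqref{conj} is meaningful.

\begin{proposition}\label{pullback}
Let $(\v_{n,m})$ be equivalent to a polynomial model $(\psi_n)$ of degree $D$. Then $(\v_{n,m})$ has a Loewner chain whose range is the basin of $(\psi_n)$. For each $r<1$ there is an integer $C$ such that this chain satisfies
$$\log M_f(n,r)\le CnD^{\nu(Cn)},\qquad n\ge1.$$
\end{proposition}
\begin{proof}
By Lemma \ref{decay} there is $c_r>0$ such that $\v_{n,T_j}(r\overline\B)\subset\B_j$ whenever $T_j\ge2n+c_r$. For such $j$, set
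\begin{equation}\label{chain}
f_n=\psi_{0,T_j}^{-1}\circ u_j\circ\v_{n,T_j}\quad\text{on }r\overline\B.
\end{equation}
By \eqref{conj} the right-hand side does not depend on $j$. Hence $f_n$ is well defined and univalent on $\B$, and $f_n=f_m\circ\v_{n,m}$.

Formula \eqref{chain} shows that the range is contained in the basin. Conversely, \eqref{conj} gives $f_{T_j}=\psi_{0,T_j}^{-1}\circ u_j$ on $\B_j$. So the range contains $\psi_{0,T_j}^{-1}(\varepsilon\B)$ for a fixed $\varepsilon>0$ and all $j$, and therefore it equals the basin.

There is a constant $C'$ such that
$$\log^+|\psi_m^{-1}(w)|\le D_m\log^+|w|+C',\qquad w\in\C^N,$$
where $D_m=1$ if $\psi_m$ is linear and $D_m=D$ otherwise. By iteration, $\log^+|\psi_{0,T}^{-1}|\le C'TD^{\nu(T)}$ on $\B$. In \eqref{chain} take the least $j$ with $T_j\ge2n+c_r$. Then $T_j$ is bounded by a constant multiple of $n$, and the estimate follows.
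\end{proof}

\section{Existence of lacunary models: nearly linear case}

Fix $K>2$, and let $q,D,\lambda$ be as in \eqref{constants}. Define
\begin{equation}\label{times}
T_0=0,\qquad T_{j+1}=T_j+\Delta_j,\qquad\Delta_j=1+\Big\lfloor\frac{T_j}{4(K-2)}\Big\rfloor.
\end{equation}
Then $T_1=1$ and $\lambda T_j<T_{j+1}\le\lambda T_j+1$. Consequently
\begin{equation}\label{count}
\#\{j:T_j<n\}\le2+\frac{\log n}{\log\lambda},\qquad n\ge1.
\end{equation}

\begin{proposition}\label{core}
There is $\varepsilon=\varepsilon(N,K)\in(0,1/10]$ with the following property. Let $\phi_n\colon\B\to\C^N$, $n\ge0$, be univalent mappings with constant Jacobians. Assume that $\phi_n(z)=B_nz+R_n(z)$, where
\begin{equation}\label{nearlin}
\|B_n\|\le e^{-1/2},\qquad\|B_n^{-1}\|\le e^{K-1/2},\qquad|R_n(z)|\le\varepsilon e^{-n/2}|z|^2.
\end{equation}
Then there exist a polynomial model $(\psi_n)$ of degree $D$, with $\psi_n=B_n$ unless $n$ is one of the $T_j$, and univalent mappings $h_j\colon\frac14\B\to\B$ such that
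$$|h_j(z)-z|\le4|z|^{q+1},\qquad h_{j+1}\circ\phi_{T_{j+1}-1}\circ\dots\circ\phi_{T_j}=\psi_{T_j,T_{j+1}}\circ h_j.$$
\end{proposition}
\begin{proof}
Since $e^{-1/2}+1/10<e^{-1/3}$, we have $|\phi_n(z)|\le e^{-1/3}|z|$ on $\B$. Set
$$\Phi_j=\phi_{T_{j+1}-1}\circ\dots\circ\phi_{T_j},\qquad L_j=d_0\Phi_j,\qquad\sigma_j=L_j^{-1}\circ\Phi_j.$$
The mapping $\sigma_j$ has Jacobian $1$.

We first show that $\sigma_j$ is close to the identity, uniformly in $j$. Write $T=T_j$. Let $z_T=z\in\B$ and $z_{n+1}=\phi_n(z_n)$. Then
$$|z_{n+1}|\le e^{-1/2}\big(1+\varepsilon e^{(1-n)/2}\big)|z_n|,$$
so that $|z_n|\le2e^{-(n-T)/2}|z|$. A telescoping sum gives
$$\sigma_j(z)-z=\sum_{n=T}^{T+\Delta_j-1}(B_n\cdots B_T)^{-1}R_n(z_n).$$
By \eqref{nearlin}, the term of index $n$ has norm at most
$$e^{(K-1/2)(n+1-T)}\cdot\varepsilon e^{-n/2}\cdot4e^{-(n-T)}|z|^2\le4\varepsilon e^Ke^{-T/2}e^{(K-2)(n-T)}|z|^2.$$
By \eqref{times} we have $(K-2)(n-T)\le T/4$ in this range. Hence
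$$|\sigma_j(z)-z|\le4\varepsilon e^K\Delta_je^{-T_j/4}|z|^2.$$
The sequence $\Delta_je^{-T_j/4}$ is bounded in terms of $K$. We choose $\varepsilon$ so small that Lemma \ref{jets} applies to every $\sigma_j$, and we let $S_j$ be the resulting automorphism.

Define $\psi_n=B_n\circ S_j$ if $n=T_j$, and $\psi_n=B_n$ otherwise. Since $\frac{11}{10}e^{-1/2}<e^{-1/3}$, this is a polynomial model of degree $D$. Put
$$G_j=\psi_{T_j,T_{j+1}}=L_j\circ S_j.$$

We now construct $h_j$. Fix $j$ and $z\in\frac14\B$. For $i\ge j$ set
$$w_i=\Phi_{i-1}\circ\dots\circ\Phi_j(z),\qquad a_i=e^{-(T_i-T_j)/3}|z|,$$
so that $|w_i|\le a_i<1/4$. Let $U_i$ be the closed ball with center $w_i$ and radius $4a_i^{q+1}$. Since $q+1\ge3K+5$ and $4e^{-5/3}<1$, we have
\begin{equation}\label{gain}
4e^{K\Delta_i}a_{i+1}^{q+1}\le a_i^{q+1}.
\end{equation}
As $\|L_i^{-1}\|\le e^{K\Delta_i}$, the set $L_i^{-1}(U_{i+1})$ lies in the closed ball with center $\sigma_i(w_i)$ and radius $a_i^{q+1}$. This ball is contained in $\B$, and by Lemma \ref{jets} it contains $S_i(w_i)$. On $\B$ the mapping $S_i^{-1}$ is $2$-Lipschitz. It follows that
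$$G_i^{-1}(U_{i+1})\subset U_i,$$
and that $G_i^{-1}$ is $2e^{K\Delta_i}$-Lipschitz on $U_{i+1}$.

The compact sets $G_j^{-1}\circ\dots\circ G_{l-1}^{-1}(U_l)$ therefore decrease with $l$. By \eqref{gain}, their diameters are at most $8\cdot2^{j-l}|z|^{q+1}$. Hence the limit
$$h_j=\lim_{l\to\infty}G_j^{-1}\circ\dots\circ G_{l-1}^{-1}\circ\Phi_{l-1}\circ\dots\circ\Phi_j$$
exists uniformly on $\frac14\B$, and $h_j(z)\in U_j$. This is the required estimate. In particular $h_j$ takes values in $\B$ and $d_0h_j=I$, so $h_j$ is univalent by the Hurwitz Theorem. The identity $h_{j+1}\circ\Phi_j=G_j\circ h_j$ follows from the definition of $h_j$.
\end{proof}

\section{Existence of lacunary models: general case}

Polynomial automorphisms have constant Jacobian, so we begin by making the Jacobians of the evolution family constant. In this section $C$ denotes various constants depending only on $N$ and $K$.

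\begin{lemma}\label{volume}
Let $(\v_{n,m})$ be a $K$-pinched discrete evolution family. There exist $s=s(N,K)>0$ and univalent mappings $k_n\colon2s\B\to\C^N$ such that
$$|k_n(z)-z|\le C|z|^2,\qquad|k_n(z)|\le2|z|,\qquad k_n(2s\B)\supset s\B.$$
The mappings $\hat\v_n=k_{n+1}\circ\v_{n,n+1}\circ k_n^{-1}$ are univalent on $s\B$, have constant Jacobians, and satisfy $|\hat\v_n(w)-A_nw|\le C|w|^2$.
\end{lemma}
\begin{proof}
Put $J_n(z)=\det d_z\v_{n,n+1}/\det A_n$. Since $|\det A_n|\ge e^{-NK}$, the Cauchy estimates give $|J_n(z)-1|\le C|z|$ on $\frac12\B$. By Lemma \ref{decay} the product
$$E_n=\prod_{m\ge n}J_m\circ\v_{n,m}$$
converges on $\frac12\B$. It satisfies $|E_n(z)-1|\le C|z|$ and
\begin{equation}\label{cocycle}
E_n=J_n\cdot(E_{n+1}\circ\v_{n,n+1}).
\end{equation}
Write $z=(z_1,z')$ and define
$$k_n(z)=\Big(\int_0^{z_1}E_n(\zeta,z')\,d\zeta,\ z'\Big).$$
Then $\det dk_n=E_n$ and $|k_n(z)-z|\le C|z|^2$. Let $s$ be given by Lemma \ref{near}. The ball $2s\B$ is invariant under $\v_{n,n+1}$, so $\hat\v_n$ is defined and univalent on $s\B$. By \eqref{cocycle} its Jacobian equals $\det A_n$. The last estimate follows from Lemma \ref{near} and from $|\v_{n,n+1}(z)-A_nz|\le2|z|^2$.
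\end{proof}

\begin{proposition}\label{discrete}
Let $K>2$. Every $K$-pinched discrete evolution family is equivalent to a lacunary model of degree $D$ with
$$\nu(n)\le2+\frac{\log n}{\log\lambda}.$$
It has a Loewner chain whose range is the basin of this model and which satisfies $\log M_f(n,r)\le C_r(1+n)^p$, where $p=1+\log D/\log\lambda$.
\end{proposition}
\begin{proof}
Let $0<\theta\le s$ and $\rho_n=\theta e^{-n/2}$. On $\B$ define
$$\phi_n(z)=\rho_{n+1}^{-1}\,\hat\v_n(\rho_nz).$$
The linear part of $\phi_n$ is $B_n=e^{1/2}A_n$, and $|\phi_n(z)-B_nz|\le C\theta e^{-n/2}|z|^2$. For small $\theta$ we can apply Proposition \ref{core}, obtaining $(\psi_n)$ and $(h_j)$.

Put $c=\theta/8$. On $ce^{-n/2}\B$ the mapping $\kappa_n=\rho_n^{-1}k_n$ is univalent, takes values in $\frac14\B$, and satisfies $\kappa_{n+1}\circ\v_{n,n+1}=\phi_n\circ\kappa_n$. Hence the mappings
$$u_j=h_j\circ\kappa_{T_j}\colon\B_j\to\B$$
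are univalent and satisfy \eqref{conj}. On $\frac18\B$ we have $|u_j(\rho_{T_j}z)-z|\le C|z|^2$. By Lemma \ref{near}, the images of the $u_j$ contain a fixed ball.

Thus $(\v_{n,m})$ is equivalent to $(\psi_n)$. The bound on $\nu$ is \eqref{count}. The remaining assertions follow from Proposition \ref{pullback}.
\end{proof}

\section{Order and range}

We normalize $dd^c$ so that $(dd^c\log^+|z|)^N$ has mass $1$. We need two facts from pluripotential theory \cite{Klimek}.
\begin{enumerate}
\item If $E\subset\C^N$ is compact and not pluripolar, its regularized extremal function $V$ is nonnegative and plurisubharmonic, $V-\log^+|w|$ is bounded, and $(dd^cV)^N=0$ outside $E$.
\item If $w_1,\dots,w_N$ are locally bounded plurisubharmonic functions on $\C^N$ and $w_i-a_i\log|z|$ is constant outside a compact set, then $dd^cw_1\wedge\dots\wedge dd^cw_N$ has mass $a_1\cdots a_N$.
\end{enumerate}

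\begin{proposition}\label{lowerorder}
Let $(f_n)$ be a Loewner chain associated to a pinched discrete evolution family, and let $\Omega$ be its range. If $\C^N\setminus\Omega$ is not pluripolar, there is $c>0$ such that
$$\log M_f(n,1/2)\ge c\,n^{N/(N-1)}$$
for all large $n$. If $\C^N\setminus\Omega$ is pluripolar and $\Omega$ is Runge, then $\Omega=\C^N$.
\end{proposition}
\begin{proof}
Assume that $\C^N\setminus\Omega$ is not pluripolar, and choose a compact non-pluripolar subset $E$ of it. Let $V$ be as above and let $U(w)=\frac12\log(1+|w|^2)$. Then $|U-V|\le C_0$ for some constant $C_0$.

Fix a large $n$, and put $u=U\circ f_n$ and $v=V\circ f_n$. Since $f_n$ omits $E$, we have $(dd^cv)^N=0$. Therefore
$$(dd^cu)^N=dd^c(u-v)\wedge\Theta,\qquad\Theta=\sum_{i=0}^{N-1}(dd^cu)^i\wedge(dd^cv)^{N-1-i}.$$

Let $\gamma$ be a smooth convex function with $\gamma(x)=0$ for $x\le-1$ and $\gamma(x)=x$ for $x\ge1$. Put $\tau=n/4$, and define
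$$g_k(z)=\gamma(\log|z|+k\tau)-k\tau\quad(k=1,2),\qquad\chi=\frac{g_1-g_2}{\tau}.$$
The function $\chi$ is smooth and nonnegative. It equals $1$ for $|z|\le e^{-2\tau-1}$, and it has compact support in $W=e^{-\tau/2}\B$. By Lemma \ref{decay}, $\chi=1$ on $\v_{0,n}(\frac12\B)$. Hence
\begin{equation}\label{stokes}
\begin{split}
0<\int_{f_0(\frac12\B)}(dd^cU)^N&\le\int\chi\,(dd^cu)^N=\int(u-v)\,dd^c\chi\wedge\Theta\\
&\le\frac{C_0}{\tau}\int_W(dd^cg_1+dd^cg_2)\wedge\Theta.
\end{split}
\end{equation}

On $\frac12\overline\B$ we have $0\le u,v\le S$, where $S=C_0+1+\log^+M_f(n,1/2)$. Put
$$a=\frac{4S}{\tau},\qquad\ell(z)=a\Big(\log|z|+\frac\tau2\Big).$$
Then $\ell<0$ on $W$, and $\ell>S$ near the sphere $|z|=1/2$. The functions $\max(u,\ell)$ and $\max(v,\ell)$ thus agree with $u$ and $v$ on $W$. Extended by $\ell$ outside $\frac12\B$, they are plurisubharmonic on $\C^N$. By the second fact above, the last integral in \eqref{stokes} is at most $2Na^{N-1}$. The first integral in \eqref{stokes} does not depend on $n$. We conclude that $S^{N-1}\ge c'\tau^N$ for some $c'>0$, which proves the first assertion.

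Now assume that $\C^N\setminus\Omega$ is pluripolar and that $\Omega$ is Runge. As an increasing union of domains of holomorphy, $\Omega$ is a domain of holomorphy. It therefore contains the polynomial hull of each of its compact subsets. Let $w\in\C^N$. Some complex line through $w$ meets $\C^N\setminus\Omega$ in a polar set, and a polar set has zero length. Hence some circle centered at $w$ in this line lies in $\Omega$, and it follows that $w\in\Omega$.
\end{proof}

\section{Continuous case}

\begin{definition}
A {\sl $K$-pinched Herglotz vector field} is a mapping $H\colon\B\times[0,\infty)\to\C^N$ which is measurable in $t$ and holomorphic in $z$, and which satisfies
$$H(z,t)=\Lambda(t)z+O(|z|^2),\qquad\Re\langle H(z,t),z\rangle\le0,$$
where $\Lambda(t)$ is locally bounded and \eqref{pinch} holds.
\end{definition}

We recall the following from \cite{BCD,GHKK2,ABHK}. The equation $\dot z=H(z,t)$ defines an evolution family $(\v_{s,t})$ of univalent self-mappings of $\B$. A family $(f_t)$ of holomorphic mappings satisfies $f_s=f_t\circ\v_{s,t}$ for all $s\le t$ if and only if it is locally absolutely continuous in $t$, locally uniformly in $z$, and solves \eqref{pde} for a.e.\ $t$.

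The matrix $X(t)=d_0\v_{s,t}$ solves $\dot X=\Lambda(t)X$. By \eqref{pinch}, the restriction of $(\v_{s,t})$ to integer times is a $K$-pinched discrete evolution family. As in \cite{Ar1}, a discrete chain extends to all real times by
$$f_s=f_n\circ\v_{s,n},\qquad n\ge s.$$
The extension has the same range. The function $M_f(t,r)$ is nondecreasing in $t$, so the extension also has the same order.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{discrete} to the discretized family, and extend the resulting chain to real times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Apply Proposition \ref{lowerorder} to the discretized chain, and use the monotonicity of $M_f(t,1/2)$ in $t$. The sharpness of the exponent is shown by Example 3 in the next section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{main} shows that $p_N(K)$ is finite. For $2<K\le3$ the number $D$ is bounded in terms of $N$, and $\lambda>1/(4(K-2))$. This gives the upper bound in (3). Since $p_N$ is nondecreasing and at least $1$, it also gives $p_N(K)=1$ for $K\le2$.

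Let $\mu>2^{1/(N-1)}$ and suppose that
\begin{equation}\label{Kmu}
K>K(\mu):=\frac{(2\mu-1)(\mu^{N-1}-1)}{(\mu-1)(\mu^{N-1}-2)}.
\end{equation}
Example 1 in the next section provides a $K$-pinched field which has a chain of order $1+\log2/\log\mu$ and no nondegenerate solution of smaller order. As $\mu$ varies, this order takes every value in $(1,N)$. This proves the first assertion and (2).

Finally, $K(\mu)=2+O(1/\mu)$ as $\mu\to\infty$. Hence for every $K>2$ some $\mu$ satisfies \eqref{Kmu}, which completes the proof of (1). For $K$ close to $2$ we can take $\mu$ to be a constant multiple of $1/(K-2)$. This gives the lower bound in (3).
\end{proof}

\section{Counterexamples}

Let $e_1,\dots,e_N$ be the standard basis. We build the fields from the following two pieces, each of which is $K$-pinched for $K\ge2$.
\begin{itemize}
\item For $i\ne l$, the field $-2z+z_i^2e_l$. Its time-one mapping is $e^{-2}(z+bz_i^2e_l)$, where $b=(1-e^{-2})/2$.
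\item The field $(-I+X)z$, where $X$ is skew-Hermitian. With a suitable $X$, its time-one mapping is $e^{-1}$ times any given permutation of the coordinates.
\end{itemize}
In all the examples the $\v_{s,t}$ are polynomial automorphisms of $\C^N$, so $f_t=\v_{0,t}^{-1}$ is a Loewner chain.

\subsection*{1}
Put $d=N-1$ and write $z=(x_1,\dots,x_d,y)$. Let $\mu^d>2$, and let $K$ satisfy \eqref{Kmu}; note that $K(\mu)>2$. We construct a $K$-pinched field whose least order is $p=1+\log2/\log\mu$. The time-step mappings are shift-like versions of the H\'enon mappings used by Forn\ae ss \cite{Short}.

Set $t_0=0$ and $t_{n+1}=t_n+2+\mu^n$, so that $t_n$ is comparable to $\mu^n$. On $[t_n,t_{n+1})$ use, in this order,
\begin{itemize}
\item the field $-2z+x_1^2e_N$ for one unit of time,
\item the field giving the permutation $(x,y)\mapsto(x_2,\dots,x_d,y,x_1)$ for one unit of time,
\item the field $-(x,Ky)$ for time $\mu^n$.
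\end{itemize}
With $\delta_n=e^{-3-\mu^n}$ and $\eta_n=e^{-3-K\mu^n}$, we obtain
$$\v_{t_n,t_{n+1}}(x,y)=\big(\delta_nx_2,\dots,\delta_nx_d,\ \delta_n(y+bx_1^2),\ \eta_nx_1\big).$$
The inverse of this mapping has degree $2$ and satisfies
\begin{equation}\label{inverse}
\log^+|\v_{t_n,t_{n+1}}^{-1}(w)|\le2\log^+|w|+C\mu^n.
\end{equation}
Hence $\log^+|\v_{0,t_n}^{-1}|\le C'(2\mu)^n$ on $\B$, and the chain $f_t=\v_{0,t}^{-1}$ has order at most $p$. We claim that every nondegenerate solution $(g_t)$ satisfies
\begin{equation}\label{lower}
\log M_g(t,1/2)\ge c\,t^p\quad\text{for all large }t,
\end{equation}
with some $c>0$. To prove this, we find a line on which a component of $g_{t_n}$ takes one value about $2^n$ times within an exponentially small disc.

Along an orbit, let $\xi_n$ be the first coordinate at time $t_n$. The coordinates at time $t_n$ are
\begin{equation}\label{coords}
x_i=\frac{\xi_{n+i-1}}{\delta_n\cdots\delta_{n+i-2}}\quad(1\le i\le d),\qquad y=\eta_{n-1}\xi_{n-1},
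\end{equation}
and the orbit satisfies
$$\xi_{n+d}=\delta_n\cdots\delta_{n+d-1}\,(b\xi_n^2+\eta_{n-1}\xi_{n-1}).$$
Put
$$\alpha=\frac{\mu^d-1}{(\mu-1)(\mu^d-2)},\qquad\zeta_n=b\,e^{\alpha\mu^n-3d}\,\xi_n.$$
The recurrence becomes
\begin{equation}\label{rec}
\zeta_{n+d}=\zeta_n^2+\varepsilon_n\zeta_{n-1},\qquad\varepsilon_n=C\exp(-\kappa\mu^{n-1}),
\end{equation}
where $C$ is a constant and $\kappa=K-\alpha(2\mu-1)$. By \eqref{Kmu}, $\kappa>0$.

Fix a large integer $n_0$. We parametrize an open set at time $t_{n_0}$ by the unit polydisc $\Delta$, with coordinates $(w_0,\dots,w_{d-1},v)$, by setting
$$\zeta_{n_0+i}=e^{w_i}\quad(0\le i<d),\qquad\zeta_{n_0-1}=v.$$
This parametrization is injective. Since $\alpha>1/(\mu-1)$, it follows from \eqref{coords} that the open set lies in $\frac14\B$ when $n_0$ is large. The orbits of its points then remain in $\frac14\B$.

We define holomorphic logarithms $\omega_n$ of $\zeta_n$ on $\Delta$, for $n\ge n_0$, by $\omega_{n_0+i}=w_i$ and
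$$\omega_{n+d}=2\omega_n+\log\big(1+\varepsilon_n\zeta_{n-1}\zeta_n^{-2}\big).$$
For $n=n_0+ld+i$ with $0\le i<d$, write $W_{l,i}=2^{-l}\omega_n$. We check by induction on $n$ that this definition is legitimate and that $|W_{l,i}|\le2$. If the bound holds up to the index $n$, then, since $2^l\le\mu^{n-n_0}$,
$$|\varepsilon_n\zeta_{n-1}\zeta_n^{-2}|\le\varepsilon_n\exp(6\cdot2^l)\le C\exp(-\kappa\mu^{n-1}/2),$$
provided that $n_0$ is large. The sum of the right-hand sides over $n\ge n_0$ tends to zero as $n_0\to\infty$. This closes the induction.

The same estimate shows that the mappings
$$\Xi_l=(W_{l,0},\dots,W_{l,d-1},v)$$
converge uniformly on $\Delta$ to a mapping $\Xi$. It also shows that all of them are as close to the identity as we wish. We may thus assume that they have holomorphic inverses on $\frac14\Delta$, and that $\Xi_l^{-1}\to\Xi^{-1}$ there.

Regard $g_{t_{n_0}}$ as a mapping on $\Delta$. Since it is nondegenerate, it has a component $h$ for which $F=h\circ\Xi^{-1}$ depends on $v$. Choose $(W^0,v^0)\in\frac14\Delta$ with $\partial_vF(W^0,v^0)\ne0$. Put $F_0=F(W^0,v^0)$ and $F_l=h\circ\Xi_l^{-1}$. By Rouch\'e's Theorem there are $r,r',c_0>0$ with the following property. For all large $l$ and all $W$ with $|W-W^0|\le r'$, the function $F_l(W,\cdot)-F_0$ has a zero in the disc $|v-v^0|<r$, and has modulus at least $c_0$ on its boundary.

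Let $n=n_0+ld$. At least $c_12^{ld}$ points $W$ of the lattice
$$W^0+2\pi\sqrt{-1}\,2^{-l}\Z^d$$
satisfy $|W-W^0|\le r'$, where $c_1>0$ does not depend on $l$. For all of them, $\zeta_{n+i}=\exp(2^lW^0_i)$ for $0\le i<d$. By \eqref{coords}, the corresponding discs $\Xi_l^{-1}(W,\cdot)$ are mapped at time $t_n$ into a single line $\{x=x^0\}$ with $|x^0|<1/4$. On their images $|y|\le\eta_{n-1}$. These discs are disjoint, and the evolution family is injective.

Let $G(y)$ be the chosen component of $g_{t_n}(x^0,y)$, minus $F_0$. It is holomorphic for $|y|\le1/4$. It has $m\ge c_12^{ld}$ distinct zeros $y_1,\dots,y_m$ in the disc $|y|\le\eta_{n-1}$, and $|G|\ge c_0$ at some point of that disc. Apply the maximum principle to $G(y)/\prod_k(y-y_k)$. For large $n$ we have $|y-y_k|\ge1/8$ on the circle $|y|=1/4$, so
$$\max_{|y|=1/4}|G|\ge c_0\,(16\eta_{n-1})^{-m}\ge c_0\exp(mK\mu^{n-1}).$$
Thus $\log M_g(t_n,1/2)\ge c_2(2\mu)^n$ for $n=n_0+ld$ and $l$ large. Since $t_n$ is comparable to $\mu^n$ and $M_g$ is nondecreasing in $t$, this proves \eqref{lower}.

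\subsection*{2}
Consider the discretized evolution family of Example 1, and suppose that it is equivalent to a polynomial model of some degree $D'\ge2$. Proposition \ref{pullback} gives a chain, to which \eqref{lower} applies. Hence $cn^p\le CnD'^{\,\nu(Cn)}$ for large $n$, and therefore
$$\liminf_{n\to\infty}\frac{\nu(n)}{\log n}\ge\frac{p-1}{\log D'}>0.$$
So for every $K>2$ the logarithmic count in Theorem \ref{main} is optimal up to a constant factor.

\subsection*{3}
Let $1<\mu<2^{N-1}$. Set $t_0=0$ and $t_{n+1}=t_n+N+\mu^n$. On $[t_n,t_{n+1})$ use, in this order,
\begin{itemize}
\item the fields $-2z+z_i^2e_{i+1}$ for $i=1,\dots,N-1$, each for one unit of time,
\item the field giving the transposition $Q$ of the first and last coordinates, for one unit of time,
\item the field $-z$ for time $\mu^n$.
\end{itemize}
The resulting field is $2$-pinched, and
$$\v_{t_n,t_{n+1}}=e^{1-2N-\mu^n}\,Q\circ S.$$
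Here $w=S(z)$ is given by $w_1=z_1$ and $w_{i+1}=z_{i+1}+b_iw_i^2$, with constants $b_i>0$. The inverse of $S$ has degree $2$, so \eqref{inverse} holds. The chain $f_t=\v_{0,t}^{-1}$ therefore has order at most $1+\log2/\log\mu$. This number tends to $N/(N-1)$ as $\mu\to2^{N-1}$.

We show that the range of this chain is not dense. There is $R>1$ such that $|z_1|=\max_i|z_i|\ge R$ implies
$$|w_{i+1}|\ge\tfrac12b_i|w_i|^2\ge|w_i|,\qquad1\le i<N.$$
For such $z$, the first coordinate of $z'=\v_{t_n,t_{n+1}}(z)$ is again the largest, and
$$\log|z_1'|\ge2^{N-1}\log|z_1|-C\mu^n.$$
Choose $A\ge\log R$ with $A(2^{N-1}-\mu)\ge C$. Suppose that $|z_1|>\max(e^A,|z_2|,\dots,|z_N|)$. By induction, $|\v_{0,t_n}(z)|\ge\exp(A\mu^n)$ for every $n$. The range $\bigcup_n\v_{0,t_n}^{-1}(\B)$ therefore omits a nonempty open set, and the exponent in Theorem \ref{range} cannot be increased.

\begin{thebibliography}{99}

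\bibitem{survey} A. Abbondandolo, L. Arosio, J. E. Forn\ae ss, P. Majer, H. Peters, J. Raissy, L. Vivas, \emph{A survey on non-autonomous basins in several complex variables}, arXiv:1311.3835.

\bibitem{AM} A. Abbondandolo, P. Majer, \emph{Global stable manifolds in holomorphic dynamics under bunching conditions}, Int. Math. Res. Not. (2014).

\bibitem{And} E. Anders\'en, \emph{Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. 14 (1990).

\bibitem{Ar1} L. Arosio, \emph{Resonances in Loewner equations}, Adv. Math. 227 (2011).

\bibitem{Ar2} L. Arosio, \emph{Basins of attraction in Loewner equations}, Ann. Acad. Sci. Fenn. Math. 37 (2012).

\bibitem{ABHK} L. Arosio, F. Bracci, H. Hamada, G. Kohr, \emph{An abstract approach to Loewner chains}, J. Anal. Math. 119 (2013).

\bibitem{ABW} L. Arosio, F. Bracci, E. F. Wold, \emph{Solving the Loewner PDE in complete hyperbolic starlike domains of $\C^N$}, Adv. Math. 242 (2013).

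\bibitem{BV} S. Bera, K. Verma, \emph{Uniform non-autonomous basins of attraction}, Invent. Math. 238 (2024).

\bibitem{BT} L. Boc Thaler, \emph{Complex structures of non-autonomous basins}, arXiv:2610.00627.

\bibitem{BCD} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, \emph{Evolution families and the Loewner equation II: complex hyperbolic manifolds}, Math. Ann. 344 (2009).

\bibitem{DGHK} P. Duren, I. Graham, H. Hamada, G. Kohr, \emph{Solutions for the generalized Loewner differential equation in several complex variables}, Math. Ann. 347 (2010).

\bibitem{Short} J. E. Forn\ae ss, \emph{Short $\C^k$}, Adv. Stud. Pure Math. 42 (2004).

\bibitem{FS} J. E. Forn\ae ss, B. Stens\o nes, \emph{Stable manifolds of holomorphic hyperbolic maps}, Internat. J. Math. 15 (2004).

\bibitem{For} F. Forstneri\v c, \emph{Interpolation by holomorphic automorphisms and embeddings in $\C^n$}, J. Geom. Anal. 9 (1999).

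\bibitem{GP} S. Gorai, G. Paul, \emph{Runge embeddings, approximation of biholomorphisms on Stein manifolds, and the Loewner PDE}, arXiv:2608.22502.

\bibitem{GHKK1} I. Graham, H. Hamada, G. Kohr, M. Kohr, \emph{Asymptotically spirallike mappings in several complex variables}, J. Anal. Math. 105 (2008).

\bibitem{GHKK2} I. Graham, H. Hamada, G. Kohr, M. Kohr, \emph{Spirallike mappings and univalent subordination chains in $\C^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008).

\bibitem{GK} M. Guysinsky, A. Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998).

\bibitem{JV} M. Jonsson, D. Varolin, \emph{Stable manifolds of holomorphic diffeomorphisms}, Invent. Math. 149 (2002).

\bibitem{Klimek} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{PS} H. Peters, I. M. Smit, \emph{Adaptive trains for attracting sequences of holomorphic automorphisms}, arXiv:1408.0498.

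\bibitem{RR} J.-P. Rosay, W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem{SW} N. Sibony, P.-M. Wong, \emph{Some remarks on the Casorati--Weierstrass theorem}, Ann. Polon. Math. 39 (1981).

\bibitem{Voda} M. Voda, \emph{Solution of a Loewner chain equation in several complex variables}, J. Math. Anal. Appl. 375 (2011).

\bibitem{Wold} E. F. Wold, \emph{Fatou--Bieberbach domains}, Internat. J. Math. 16 (2005).

\end{thebibliography}
\end{document}
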